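\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\1{{\bf 1}}
\def\wh{\widehat}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large \bf Dirichlet Heat Kernel Estimates for General L\'evy Processes\\
in Exterior Open Sets and Half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, Dirichlet heat kernel estimates are obtained for every L\'evy process in $\R^d$ with bounded transition densities. No symmetry, scaling or regularity of the L\'evy measure is assumed, and the free heat kernel $p(t,x,y)$ itself appears on both sides of the estimates. Outside an arbitrary compact set in dimension $d\ge3$, the ratio of the Dirichlet heat kernel to $p(t,x,y)$ is approximated by a product of two escape probabilities, wherever $p(t,x,y)$ is not exponentially small in $t$. If the jumps are unbounded, the relative error tends to zero uniformly up to the boundary, and a similar factorization holds in the plane. For arbitrary open sets we prove an upper bound for all $(t,x,y)$ with an absolute constant. In half-spaces it is matched by a lower bound up to a factor logarithmic in $p(t,x,y)$, and both bounds are attained.
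\end{abstract}

\bigskip
\section{Introduction}

Let $d\ge1$ and let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and characteristic function
$$
\E_x\left[\exp\left(i\xi\cdot(X_t-X_0)\right)\right]=e^{-t\psi(\xi)},\qquad \xi\in\R^d .
$$
Our only standing assumption is that {\it $X_t-X_0$ has a bounded density $p_t$ for every $t>0$}. Equivalently, $e^{-t\psi}$ is integrable for every $t>0$. We take the jointly continuous version $p(t,x,y):=p_t(y-x)$, and note that $\|p_t\|_\infty$ is non-increasing in $t$. Examples are Brownian motion, all non-degenerate stable processes, and the relativistic $\alpha$-stable process $X^m$, for which $\psi(\xi)=(|\xi|^2+m^{2/\alpha})^{\alpha/2}-m$. The measure $\nu$ may be singular, one-sided or lacunary. Objects attached to the dual process, whose increments are those of $-X$, carry a hat.

For an open set $D\subset\R^d$, let $\tau_D:=\inf\{t>0:X_t\notin D\}$. The Dirichlet heat kernel of $X$ in $D$ is
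\begin{equation}\label{e:hunt}
p_D(t,x,y):=p(t,x,y)-\E_x\left[p(t-\tau_D,X_{\tau_D},y);\ \tau_D<t\right],\qquad x,y\in D .
\end{equation}
It is the transition density of $X$ killed upon leaving $D$. We call $D$ an exterior open set if $D^c$ is compact, and write $\bH:=\{x\in\R^d:x_d>0\}$.

Two-sided estimates of $p_D$ for a discontinuous process were first proved by Chen, Kim and Song \cite{CKS1}, for isotropic stable processes in $C^{1,1}$ open sets. Bogdan, Grzywny and Ryznar \cite{BGR1} extended them to non-smooth sets, in the factorized form used by Varopoulos \cite{V} for diffusions. Estimates for all $t>0$ in exterior and half-space-like $C^{1,1}$ open sets are due to Chen and Tokle \cite{CT} for stable processes, and to Chen, Kim and Song \cite{CKS2,CKS3,CKS4} for relativistic stable processes. In particular, the main result of \cite{CKS4} shows that for $d\ge3$, $t\ge1$ and an exterior $C^{1,1}$ open set $D$, the Dirichlet heat kernel of $X^m$ is bounded above and below by expressions of the form
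$$
c\,(1\wedge\delta_D(x))^{\alpha/2}\,(1\wedge\delta_D(y))^{\alpha/2}\,\Psi(t,x,y).
$$
Here $\delta_D(x)$ is the distance from $x$ to $D^c$, and $\Psi$ is an explicit bound for the free kernel, with different exponential rates in the two estimates.

These results have since been extended to many classes of processes; see \cite{BGR2,CK,CKS5,CKK,CKSV,K,KM}. As far as we know, all existing two-sided estimates rest on special structure, such as isotropy, scaling, pointwise bounds for a L\'evy density or a parabolic Harnack inequality. For general symmetric L\'evy processes, the exponential decay rate of the survival probability is identified in \cite{KMPW}. Chen and Kim \cite[Section 1]{CK} ask how general a L\'evy process can be and still have global two-sided Dirichlet heat kernel estimates in unbounded open sets. The goal of this paper is to give estimates that require no structure at all.

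The boundary behavior will be expressed through
$$
u_D(t,x):=\frac{\E_x[\tau_D\wedge t]}{t}=\frac1t\int_0^t\P_x(\tau_D>s)\,ds
\qquad\text{and}\qquad h_D(x):=\P_x(\tau_D=\infty).
$$
Note that $h_D(x)\le\P_x(\tau_D>t)\le u_D(t,x)$, that $u_D(t,x)$ is non-increasing in $t$, and that $t\,u_D(t,x)$ is non-decreasing. Fix numbers $L\ge1$ and $\rho>0$ with
\begin{equation}\label{e:Lrho}
\|p_1\|_\infty\le L\qquad\text{and}\qquad \P_0\Big(\sup_{s\le1}|X_s|\le\rho\Big)\ge\frac12 .
\end{equation}
Our first main result concerns exterior open sets. No regularity or connectedness of $D$ is needed.

\begin{thm}\label{T:ext}
Suppose that $d\ge3$, $R>0$ and $D$ is an open set with $D^c\subset B(0,R)$. Put
$$
\eta=\eta(t,x,y):=\frac1t\log\Big(e+\frac1{p(t,x,y)}\Big).
$$
\begin{description}
\item{\rm (i)} There exist $c_i=c_i(d,R,L,\rho)>0$, $i=1,2$, such that for all $t>0$ and $x,y\in D$ with $\eta\le c_1$,
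$$
\left|\frac{p_D(t,x,y)}{p(t,x,y)}-h_D(x)\,\wh h_D(y)\right|\le c_2\,\eta^{1/4}\,u_D(1,x)\,\wh u_D(1,y).
$$
\item{\rm (ii)} Suppose in addition that $\nu$ has unbounded support. There exist $c_3,c_4,c_5,T>0$, depending only on $X$ and $R$, such that
\begin{equation}\label{e:rel}
\left|\frac{p_D(t,x,y)}{h_D(x)\,\wh h_D(y)\,p(t,x,y)}-1\right|\le c_3\,\eta^{1/4}\qquad\text{whenever }\eta\le c_1,
\end{equation}
and, for all $t\ge T$ and $x,y\in D$ with $p(t,x,y)\ge e^{-c_4t}$,
\begin{equation}\label{e:two}
c_5\,u_D(1,x)\,\wh u_D(1,y)\,p(t,x,y)\le p_D(t,x,y)\le 2\,u_D(1,x)\,\wh u_D(1,y)\,p(t,x,y).
\end{equation}
\end{description}
\end{thm}

For large $t$, the region $p(t,x,y)\ge e^{-c_4t}$ contains $|x-y|\le e^{ct}$ for isotropic stable processes and $|x-y|\le ct$ for relativistic ones. For the latter the constants are uniform in the mass, and \eqref{e:two} gives the estimate of \cite{CKS4} in this region with the exact free kernel in place of $\Psi$ (Example \ref{E:rel}). For Brownian motion, bounds and limits of this kind are in \cite{CMS,GS}. Classical ratio limit theorems for hitting distributions of general L\'evy processes are in \cite{PS}.

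In \cite{CKS4} the condition $d\ge3$ is equivalent to transience. In general transience is not enough for Theorem \ref{T:ext}, even for isotropic processes (Example \ref{E:low}). In the plane we have the following result on a smaller region. It covers both recurrent and transient processes.

\begin{thm}\label{T:plane}
Suppose that $d=2$, $\nu$ has unbounded support, $D$ is an exterior open set and $\kappa\in(0,1)$. Then
$$
\lim_{t\to\infty}\frac{p_D(t,x,y)}{\P_x(\tau_D>t)\,\wh\P_y(\tau_D>t)\,p(t,x,y)}=1,
$$
uniformly over $x,y\in D$ with $p(t,x,y)\ge\kappa\,\|p_{t/3}\|_\infty$.
\end{thm}

The next two theorems hold in every dimension, for all times and all points, with absolute constants. When $p(t,x,y)=0$ we have $p_D(t,x,y)=0$. Otherwise we define
\begin{equation}\label{e:Lambda}
\Lambda=\Lambda(t,x,y):=1+\log\frac{\|p_{t/2}\|_\infty}{p(t,x,y)}\ \ge\ 1 .
\end{equation}

\begin{thm}\label{T:ub}
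For every open set $D\subset\R^d$, all $t>0$ and all $x,y\in D$ with $p(t,x,y)>0$,
$$
p_D(t,x,y)\le 2^{16}\,u_D(t/\Lambda,x)\,\wh u_D(t/\Lambda,y)\,p(t,x,y).
$$
\end{thm}

\begin{thm}\label{T:half}
There is an absolute constant $c>0$ such that for all $t>0$ and all $x,y\in\bH$ with $p(t,x,y)>0$,
$$
\frac{c}{\Lambda}\le\frac{p_{\bH}(t,x,y)}{u_{\bH}(t/\Lambda,x)\,\wh u_{\bH}(t/\Lambda,y)\,p(t,x,y)}\le 2^{16}.
$$
\end{thm}

Thus, for every L\'evy process with bounded densities, $p_{\bH}$ is determined up to constants wherever $p(t,x,y)$ is comparable to $\|p_{t/2}\|_\infty$, and up to a factor logarithmic in $p(t,x,y)$ elsewhere. Neither bound can be improved, since Brownian motion attains both for arbitrarily large $\Lambda$ (Example \ref{E:bm}). For symmetric processes the boundary factors are explicit.

\begin{cor}\label{C:sym}
Suppose that $X$ is symmetric, and let $\Phi(r):=1/\sup_{|s|\le1/r}\psi(0,\dots,0,s)$. There is an absolute constant $c>1$ such that for all $t>0$ and $x,y\in\bH$ with $p(t,x,y)>0$,
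$$
\frac1{c\,\Lambda}\le\frac{p_{\bH}(t,x,y)}{\big(1\wedge\sqrt{\Phi(x_d)/t}\big)\big(1\wedge\sqrt{\Phi(y_d)/t}\big)\,p(t,x,y)}\le c\,\Lambda .
$$
\end{cor}

Chen, Kim and Song \cite{CKS3} conjectured an estimate with these boundary factors for a large class of isotropic processes, with dilated kernels $p_t(c_i(y-x))$ in the two bounds. It was confirmed under structural assumptions in \cite{BGR2,CK}. Corollary \ref{C:sym} needs no such assumption, and replaces the dilations by the factors $\Lambda^{\pm1}$. For exponentially decaying kernels this is a much smaller loss. For polynomially decaying kernels the known estimates, where they apply, are sharper by these logarithmic factors. We also stress that, unlike \cite{CKS4}, Theorems \ref{T:ext} and \ref{T:plane} do not cover all $(t,x,y)$, and that exterior sets in dimension one are treated only by Theorem \ref{T:ub}.

The proofs use no heat kernel estimates and no Harnack inequality. The ratio $p_D/p$ is the probability that a L\'evy bridge stays in $D$, and the increments of a bridge are exchangeable. Our main tool, Proposition \ref{P:key}, says that for a time of order $t/\Lambda$ the two ends of the bridge behave like independent free processes, even on the rare event that they survive near the boundary. Comparing a conditioned walk with a free one by counting patterns goes back to the ratio limit theorems of Chung and Erd\H{o}s \cite{CE} and Stone \cite{St}; see also Csisz\'ar \cite{Cs}. What allows us to treat rare events is that the times from which the path survives satisfy a moment bound of Khas'minskii type \cite{Kh}. We also use Spitzer's combinatorial lemma \cite{Sp} and Esseen's concentration inequality \cite{E}.

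The paper is arranged as follows. Section \ref{S:2} collects properties of L\'evy bridges and proves Theorem \ref{T:ub}. The lower bound in half-spaces is proved in Section \ref{S:3}. In Section \ref{S:4} we show that the middle part of a bridge is unlikely to visit a given ball. Theorems \ref{T:ext} and \ref{T:plane} are proved in Sections \ref{S:5} and \ref{S:6}, and Section \ref{S:7} contains the examples.

The constants $c_1,c_2,\dots$ are positive and are numbered afresh in each statement and proof. We write $a\wedge b:=\min\{a,b\}$ and $a^{\pm}:=\max\{\pm a,0\}$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Basic properties of L\'evy bridges}\label{S:2}

Let $\Omega_s$ be the space of c\`adl\`ag paths $\omega:[0,s]\to\R^d$ with $\omega(0)=0$. For $I=[r,r+s]$ we call $X^I:=(X_{r+v}-X_r)_{0\le v\le s}\in\Omega_s$ the {\it piece} of $X$ over $I$, and put $\Delta_I:=X_{r+s}-X_r$. Under $\P_x$, pieces over non-overlapping intervals are independent, and their laws depend only on the lengths. We drop the starting point when only pieces are involved, and write $\P(G):=\P(X^{[0,s]}\in G)$ for measurable $G\subset\Omega_s$.

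Suppose that $p(t,x,y)>0$. By \cite[Proposition 1 and Corollary 1]{FPY}, there is a probability measure $\Q=\Q^t_{x,y}$ on c\`adl\`ag paths, the bridge, under which $X_0=x$ and $X_{t-}=X_t=y$, and such that for every stopping time $\sigma$ and every event $E$ prior to $\sigma$,
\begin{equation}\label{e:stop}
p(t,x,y)\,\Q(E,\ \sigma<t)=\E_x\left[p(t-\sigma,X_\sigma,y);\ E,\ \sigma<t\right].
\end{equation}
Its time reversal is the bridge of the dual process from $y$ to $x$. We write $\Q[\,\cdot\,]$ for expectation, and read $p(t,x,y)\Q$ as zero when $p(t,x,y)=0$.

Under $\Q$, the increments over a partition of $[0,t]$ into intervals of lengths $s_1,\dots,s_k$ have density $\prod_ip_{s_i}(z_i)/p(t,x,y)$ on $\{z_1+\dots+z_k=y-x\}$. Hence increments over intervals of equal length may be permuted without changing the law. By the Chapman--Kolmogorov equation it also follows that, if $I_1,\dots,I_k\subset[0,t]$ are non-overlapping with total length $\ell<t$ and $f\ge0$, then
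\begin{equation}\label{e:pieces}
p(t,x,y)\,\Q\left[f(X^{I_1},\dots,X^{I_k})\right]=\E\Big[f(X^{I_1},\dots,X^{I_k})\,p_{t-\ell}\Big(y-x-\sum_{j}\Delta_{I_j}\Big)\Big].
\end{equation}
In particular, the joint law of these pieces under $\Q$ depends only on their lengths, and
\begin{equation}\label{e:dom}
\Q\big[f(X^{[0,t/2]})\big]\le e^{\Lambda-1}\,\E\big[f(X^{[0,t/2]})\big].
\end{equation}

Given an open set $D$ and $x,y\in D$, define
$$
F_s:=\big\{\omega\in\Omega_s:\ x+\overline{\omega([0,s])}\subset D\big\},\qquad
\wh F_s:=\big\{\omega\in\Omega_s:\ y-\omega(s)+\overline{\omega([0,s])}\subset D\big\}.
$$
By quasi-left continuity, $\tau_D$ is almost surely the increasing limit of the exit times from $\{\delta_D>1/n\}$. So $\{\tau_D>s\}=\{X^{[0,s]}\in F_s\}$ almost surely under $\P_x$. Using time reversal for the second identity, we get
$$
\P(F_s)=\P_x(\tau_D>s),\qquad \P(\wh F_s)=\wh\P_y(\tau_D>s).
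$$
Since $X_{t-}=y\in D$ under $\Q$, \eqref{e:hunt} and \eqref{e:stop} give
\begin{equation}\label{e:ratio}
p_D(t,x,y)=p(t,x,y)\,\Q\big(X^{[0,t]}\in F_t\big).
\end{equation}
For $s<t/2$, the event in \eqref{e:ratio} is contained, $\Q$-almost surely, in
\begin{equation}\label{e:Es}
E_s:=\big\{X^{[0,s]}\in F_s,\ X^{[t-s,t]}\in\wh F_s\big\}.
\end{equation}

\begin{lemma}\label{L:mom}
Let $\eps>0$, let $G\subset F_\eps$ be measurable, and put $N:=\int_0^\eps\1_G(X^{[s,s+\eps]})\,ds$. Then for every integer $k\ge1$,
$$
\E[N^k]\le k!\,\eps\,\P(G)\,\big(\eps\,u_D(\eps,x)\big)^{k-1}.
$$
If instead $G\subset\wh F_\eps$, the same holds with $\wh u_D(\eps,y)$ in place of $u_D(\eps,x)$.
\end{lemma}

\pf Let $0<s_1<\dots<s_k<\eps$ and suppose that $X^{[s_i,s_i+\eps]}\in G\subset F_\eps$ for all $i$. Then $X^{[s_i,s_{i+1}]}\in F_{s_{i+1}-s_i}$ for $i<k$, and $X^{[s_k,s_k+\eps]}\in G$. These $k$ pieces do not overlap. Therefore
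$$
\E[N^k]\le k!\,\P(G)\int_{0<s_1<\dots<s_k<\eps}\ \prod_{i<k}\P_x(\tau_D>s_{i+1}-s_i)\,ds_1\cdots ds_k ,
$$
which gives the claim. If $G\subset\wh F_\eps$, use instead that $X^{[s_1,s_1+\eps]}\in G$ and $X^{[s_i+\eps,s_{i+1}+\eps]}\in\wh F_{s_{i+1}-s_i}$ for $i<k$. \qed

\begin{prop}\label{P:key}
Let $D$ be open, $x,y\in D$, $p(t,x,y)>0$ and $0<\eps\le t/(64\Lambda)$. For all measurable $G\subset F_\eps$ and $\wh G\subset\wh F_\eps$,
$$
\left|\Q\big(X^{[0,\eps]}\in G,\ X^{[t-\eps,t]}\in\wh G\big)-\P(G)\,\P(\wh G)\right|\le100\,\sqrt{\frac{\eps\Lambda}{t}}\ u_D(\eps,x)\,\wh u_D(\eps,y).
$$
\end{prop}

\pf Write $u=u_D(\eps,x)$ and $\wh u=\wh u_D(\eps,y)$. Let $n:=\lfloor t/(8\eps)\rfloor$, so that $n\ge t/(16\eps)\ge4\Lambda$. For $0\le i<n$ put
$$
Y_i:=\frac1{\eps u}\int_{2i\eps}^{(2i+1)\eps}\1_G(X^{[s,s+\eps]})\,ds,\qquad Y:=\frac1n\sum_{i<n}Y_i .
$$
Then $Y$ is a function of $X^{[0,t/4]}$. Define $\wh Y$ in the same way from $\wh G$, $\wh u$ and $X^{[t/4,t/2]}$. A piece counted in $Y$ never overlaps a piece counted in $\wh Y$. So by \eqref{e:pieces} and Fubini's theorem,
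\begin{equation}\label{e:YY}
\Q\big(X^{[0,\eps]}\in G,\ X^{[t-\eps,t]}\in\wh G\big)=u\,\wh u\ \Q[Y\wh Y].
\end{equation}

Under $\P$ the $Y_i$ are independent with common mean $\mu:=\P(G)/u\le1$, and $\E[Y_i^k]\le k!$ by Lemma \ref{L:mom}. Hence for $|\lambda|\le1/2$,
$$
\log\E\big[e^{\lambda Y_i}\big]\le\E\big[e^{\lambda Y_i}\big]-1\le\lambda\mu+\sum_{k\ge2}|\lambda|^k\le\lambda\mu+2\lambda^2 .
$$
Take $\lambda=\pm\sqrt{\Lambda/n}$ and put $Z:=\sqrt{n/\Lambda}\,|Y-\mu|$. We obtain $\E[e^{\Lambda Z}]\le2e^{2\Lambda}$, and so $\Q[e^{\Lambda Z}]\le e^{3\Lambda}$ by \eqref{e:dom}. Since $\Lambda\ge1$, it follows that $\Q(Z>3+r)\le e^{-r}$ for $r\ge0$. Thus $\Q[Z^2]^{1/2}\le3+\sqrt2$, and
$$
\Q\big[(Y-\mu)^2\big]^{1/2}\le\beta:=5\sqrt{\Lambda/n}\le5/2 .
$$
The same bound holds for $\wh Y$, with $\wh\mu:=\P(\wh G)/\wh u\le1$. By the Cauchy--Schwarz inequality,
$$
\big|\Q[Y\wh Y]-\mu\wh\mu\big|\le2\beta+\beta^2\le\tfrac92\,\beta\le90\sqrt{\eps\Lambda/t}.
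$$
Together with \eqref{e:YY}, this proves the proposition. \qed

The error is small relative to $u_D(\eps,x)\wh u_D(\eps,y)$, however close $x$ and $y$ are to $\partial D$. Taking $G=F_\eps$ and $\wh G=\wh F_\eps$ gives
\begin{equation}\label{e:ends}
\Q(E_\eps)\le14\,u_D(\eps,x)\,\wh u_D(\eps,y)\qquad\text{for }0<\eps\le t/(64\Lambda).
\end{equation}
We will also use the case $D=\R^d$, in which $u_D=\wh u_D=1$ and $G,\wh G$ are arbitrary.

\medskip\noindent{\bf Proof of Theorem \ref{T:ub}.}
Apply \eqref{e:ratio} and \eqref{e:ends} with $\eps=t/(64\Lambda)$. Since $s\,u_D(s,x)$ is non-decreasing, $u_D(\eps,x)\le64\,u_D(t/\Lambda,x)$, and likewise for the dual. Finally, $14\cdot64^2<2^{16}$. \qed

\section{Lower bound estimates in half-spaces}\label{S:3}

For real numbers $\xi_1,\xi_2,\dots$ put $S_0:=0$, $S_k:=\xi_1+\dots+\xi_k$ and $M_k:=\max_{0\le i\le k}(-S_i)$. The following identity expresses the survival probability of a bridge through its initial segments. It is a close relative of the fluctuation identity of Alili and Chaumont \cite{AC}.

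\begin{lemma}\label{L:id}
Let $a,b>0$, and let $\xi_1,\dots,\xi_n$ be exchangeable random variables with $S_n=b-a$. Then
$$
\P(M_n<a)=\frac1n\sum_{k=0}^{n-1}\P(M_k<a,\ M_k+S_k<b).
$$
\end{lemma}

\pf By conditioning, we may assume that the $\xi_i$ are fixed numbers $z_1,\dots,z_n$ in uniformly random order. Let $\pi$ be a uniformly random permutation of $\{1,\dots,n\}$, and for a cycle $c$ of $\pi$ put $z(c):=\sum_{i\in c}z_i$. Spitzer's lemma \cite[Theorem 2.2]{Sp} states that $M_n$ has the same law as $\sum_cz(c)^-$.

Since $\sum_cz(c)=b-a$, the two inequalities
$$
\sum_cz(c)^-<a\qquad\text{and}\qquad\sum_cz(c)^+<b
$$
are equivalent. Let $c_0$ be the cycle containing an independent, uniformly chosen index. It contributes zero to at least one of the two sums. Hence the inequalities hold if and only if both hold with $c_0$ omitted.

The number $k=n-|c_0|$ is uniform on $\{0,\dots,n-1\}$. Given $k$, the complement of $c_0$ is a uniformly random $k$-element set, on which $\pi$ is a uniformly random permutation. By Spitzer's lemma for this set, the two sums with $c_0$ omitted have the joint law of $(M_k,M_k+S_k)$. \qed

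For $a,b\in(0,\infty]$ and $j,l\ge0$, define sets of finite sequences by
$$
A_j^a:=\{-a<S_j<S_i\ \text{ for all }i<j\},\qquad B_l^b:=\{S_i\le S_l<b\ \text{ for all }i\le l\}.
$$
For $j=0$ or $l=0$ there is no condition. Split a sequence of length $k$ at the first time $j$ at which $S$ attains its minimum, and reverse the order of the last $k-j$ terms. For exchangeable sequences this gives
\begin{equation}\label{e:split}
\P(M_k<a,\ M_k+S_k<b)=\sum_{j+l=k}\P\big((\xi_1,\dots,\xi_j)\in A_j^a,\ (\xi_{j+1},\dots,\xi_k)\in B_l^b\big).
\end{equation}

\begin{lemma}\label{L:ladder}
Let the $\xi_i$ be independent and identically distributed, $a,b>0$ and $J\ge1$. Put $U:=\sum_{j=0}^J\1_{A_j^a}(\xi_1,\dots,\xi_j)$ and $W:=\sum_{l=0}^J\1_{B_l^b}(\xi_1,\dots,\xi_l)$. Then $\P(U\ge\E U/2)\ge1/8$, $\P(W\ge\E W/2)\ge1/8$, and
$$
\E U\,\E W\ge\frac1{2J+1}\Big(\sum_{k=0}^J\P(M_k<a)\Big)\Big(\sum_{k=0}^J\P\big(\max_{i\le k}S_i<b\big)\Big).
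$$
\end{lemma}

\pf If $i\le j$ and both $A_i^a$ and $A_j^a$ occur, then $(\xi_{i+1},\dots,\xi_j)\in A^a_{j-i}$, because $S_i\le0$. Hence $\E[U^2]\le2(\E U)^2$. In the same way $\E[W^2]\le2(\E W)^2$. The first two claims follow from the Paley--Zygmund inequality.

Let $U^\infty$ and $W^\infty$ be the corresponding sums for $a=\infty$ and $b=\infty$. The variable $M_k+S_k$ has the same law as $\max_{i\le k}S_i$. So \eqref{e:split}, applied with $b=\infty$, with $a=\infty$, and with $a=b=\infty$, gives
$$
\sum_{k=0}^J\P(M_k<a)\le\E U\,\E W^\infty,\qquad \sum_{k=0}^J\P\big(\max_{i\le k}S_i<b\big)\le\E U^\infty\,\E W,
$$
and $\E U^\infty\,\E W^\infty\le2J+1$. Multiplying the first two inequalities gives the last claim. \qed

\noindent{\bf Proof of Theorem \ref{T:half}.}
The upper bound is a case of Theorem \ref{T:ub}. For the lower bound, let $\eps:=t/(12800^2\Lambda)$. Fix $0<\gamma<x_d\wedge y_d$, and put $a:=x_d-\gamma$ and $b:=y_d-\gamma$. Let $n$ be a power of $2$ with $\delta:=t/n\le\eps$, and let $J:=\lfloor\eps/\delta\rfloor$. Let $\xi_i$ be the last coordinate of $X_{i\delta}-X_{(i-1)\delta}$. We regard $U$ and $W$ as functions on $\Omega_\eps$, through the first $J$ increments of step $\delta$ of the last coordinate.

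Under $\Q$, the variables $\xi_1,\dots,\xi_n$ are exchangeable with sum $b-a$. Apply Lemma \ref{L:id} and \eqref{e:split}, and keep only the terms with $j,l\le J$, noting that $2J<n$. By \eqref{e:pieces} we may move the second block of each term so that it starts at time $t-\eps$. This yields
$$
\Q(M_n<a)\ge\frac1n\,\Q\big[U(X^{[0,\eps]})\,W(X^{[t-\eps,t]})\big].
$$
Now use Proposition \ref{P:key} with $D=\R^d$, $G=\{U\ge\E U/2\}$ and $\wh G=\{W\ge\E W/2\}$. By Lemma \ref{L:ladder} and the choice of $\eps$, the event $\{X^{[0,\eps]}\in G,\ X^{[t-\eps,t]}\in\wh G\}$ has $\Q$-probability at least $1/64-1/128$. Therefore
$$
\Q(M_n<a)\ge\frac{\E U\,\E W}{512\,n}.
$$

Let $x^\gamma$ and $y^\gamma$ be $x$ and $y$ with last coordinates replaced by $a$ and $b$. For $s\ge k\delta$ we have $\P(M_k<a)\ge\P_{x^\gamma}(\tau_{\bH}>s)$ and $\P(\max_{i\le k}S_i<b)\ge\wh\P_{y^\gamma}(\tau_{\bH}>s)$. So the two sums in Lemma \ref{L:ladder} are at least $(\eps/\delta)u_{\bH}(\eps,x^\gamma)$ and $(\eps/\delta)\wh u_{\bH}(\eps,y^\gamma)$. Since $2J+1\le3\eps/\delta$, we get
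$$
\Q(M_n<a)\ge\frac{\eps}{1536\,t}\,u_{\bH}(\eps,x^\gamma)\,\wh u_{\bH}(\eps,y^\gamma).
$$

As $n\to\infty$, the events $\{M_n<a\}$ decrease. On their intersection the last coordinate of $X$ is at least $\gamma$ throughout $[0,t]$, by right continuity. By \eqref{e:ratio}, the right-hand side above is thus a lower bound for $p_{\bH}(t,x,y)/p(t,x,y)$. Let $\gamma\downarrow0$. Since $\{\tau_{\bH}>s\}$ is almost surely the event that the last coordinate has a positive infimum on $[0,s]$, we have $u_{\bH}(\eps,x^\gamma)\uparrow u_{\bH}(\eps,x)\ge u_{\bH}(t/\Lambda,x)$. The same is true for the dual, and the proof is complete. \qed

\noindent{\bf Proof of Corollary \ref{C:sym}.}
The last coordinate of $X$ is symmetric and has a density, so it is not compound Poisson. For such processes $\P_x(\tau_{\bH}>s)\asymp1\wedge\sqrt{\Phi(x_d)/s}$ with absolute constants; see \cite{KMR,BGR3}, and \cite[Section 2]{CK} for this formulation. Averaging in $s$ gives the same estimate for $u_{\bH}(s,x)$. Hence $u_{\bH}(t,x)\le u_{\bH}(t/\Lambda,x)\le c\sqrt\Lambda\,u_{\bH}(t,x)$, and Theorem \ref{T:half} applies. \qed

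\section{Interior estimates}\label{S:4}

In this section $R>0$ is fixed, $R':=R+2\rho$, and all constants depend only on $d$, $R$, $L$ and $\rho$. The dual process satisfies \eqref{e:Lrho} with the same $L$ and $\rho$. We will use Esseen's inequality \cite{E}: for every random vector $Z$ in $\R^d$,
\begin{equation}\label{e:ess}
\P(|Z|\le R')\le c(d)\,(R')^d\int_{|\theta|\le1/R'}\big|\E[e^{i\theta\cdot Z}]\big|\,d\theta .
\end{equation}

\begin{lemma}\label{L:conc}
There exists $c>0$ such that the following hold for all $x,y\in\R^d$ and all integers $k\ge1$.
\begin{description}
\item{\rm (i)} $\P_x(|X_k|\le R')\le c\,k^{-d/2}$.
\item{\rm (ii)} If $t\ge16$ and $k\le3t/4$, then
$$
p(t,x,y)\,\Q^t_{x,y}(|X_k|\le R')\le c\,k^{-d/2}\,p(t,x,y)+c\,e^{-t/700}.
$$
\end{description}
\end{lemma}

\pf Let $\zeta$ be the difference of two independent copies of $X_1-X_0$. It has a density bounded by $L$, and $\P(|\zeta|\le2\rho)\ge1/4$. Define $r$ by $2rL(4\rho)^{d-1}=1/8$. For $0<|\theta|\le1/R'$, the set
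$$
K_\theta:=\{z:\ |z|\le2\rho,\ |\theta\cdot z|>r|\theta|\}
$$
then satisfies $\P(\zeta\in K_\theta)\ge1/8$. For $z\in K_\theta$ we have $|\theta\cdot z|\le1$, and so
\begin{equation}\label{e:cos}
0\le\cos(\theta\cdot z)\le\cos(\theta\cdot z/2)\le1-r^2|\theta|^2/16 .
\end{equation}

(i) By \eqref{e:cos}, $|\E_0[e^{i\theta\cdot X_1}]|^2=\E[\cos(\theta\cdot\zeta)]\le1-r^2|\theta|^2/128$. Now apply \eqref{e:ess}.

(ii) We may assume that $p(t,x,y)>0$. Let $N:=\lfloor t/4\rfloor\ge3t/16$ and $k':=k\wedge N\ge k/4$. For $1\le j\le N$ put
$$
\zeta_j:=\Delta_{[j-1,j]}-\Delta_{[t-j,t-j+1]} .
$$
Interchanging the two increments in $\zeta_j$ preserves $\Q$ and changes the sign of $\zeta_j$. For $j\le k'$, the first of these intervals lies in $[0,k]$ and the second in $[k,t]$. So $X_k-\frac12\sum_{j\le k'}\zeta_j$ is unchanged by the interchanges with $j\le k'$. Averaging over all subsets of these interchanges gives
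$$
\big|\Q[e^{i\theta\cdot X_k}]\big|\le\Q\Big[\prod_{j\le k'}|\cos(\theta\cdot\zeta_j/2)|\Big]\le\Q\Big[\Big(\frac1N\sum_{j\le N}|\cos(\theta\cdot\zeta_j/2)|\Big)^{k'}\Big].
$$
The second step uses the exchangeability of $\zeta_1,\dots,\zeta_N$ and Maclaurin's inequality for elementary symmetric means.

If at least $N/16$ of the $\zeta_j$ lie in $K_\theta$, the last average is at most $1-r^2|\theta|^2/256$, by \eqref{e:cos}. The complementary event has $\P$-probability at most $e^{-N/128}$, by Hoeffding's inequality. By \eqref{e:pieces}, its $\Q$-probability is at most $Le^{-N/128}/p(t,x,y)$. Thus
$$
\big|\Q[e^{i\theta\cdot X_k}]\big|\le e^{-kr^2|\theta|^2/1024}+\frac{L\,e^{-t/700}}{p(t,x,y)},
$$
and (ii) follows from \eqref{e:ess}. \qed

For a time interval $I$, let $V(I)$ be the event that $|X_s|<R$ for some $s\in I$.

\begin{prop}\label{P:hit}
Suppose that $d\ge3$. There exist $c_1,c_2,t_0>0$ such that the following hold for all $x,y\in\R^d$ and $T\ge1$.
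\begin{description}
\item{\rm (i)} $\P_x\big(V([T,\infty))\big)\le c_1T^{-1/2}$.
\item{\rm (ii)} If $t\ge t_0$ and $T\le t/2$, then
$$
p(t,x,y)\,\Q^t_{x,y}\big(V([T,t-T])\big)\le c_1T^{-1/2}\,p(t,x,y)+c_1e^{-c_2t}.
$$
\end{description}
\end{prop}

\pf Let $\sigma:=\inf\{s\ge T:|X_s|<R\}$ and $\Gamma:=\{\omega\in\Omega_1:\sup|\omega|\le\rho\}$, so that $\P(\Gamma)\ge1/2$. If $\sigma<\infty$ and $X^{[\sigma,\sigma+1]}\in\Gamma$, then $|X_k|\le R'$ for $k=\lceil\sigma\rceil$. By the strong Markov property,
$$
\tfrac12\,\P_x(\sigma<\infty)\le\sum_{k\ge T}\P_x(|X_k|\le R').
$$
So (i) follows from Lemma \ref{L:conc}(i).

For (ii), put $c_3:=1/(4\cdot400^2)$, and take $t_0\ge16$ with $1+\log L\le c_3t_0$. We claim that for $t\ge t_0$, $s\in[t/2,t]$ and $w\in\R^d$,
\begin{equation}\label{e:stay}
p(s,w,y)\le4\,p(s,w,y)\,\Q^s_{w,y}\big(X^{[0,1]}\in\Gamma\big)+e^{-c_3t}.
\end{equation}
This is clear if $p(s,w,y)\le e^{-c_3t}$. Otherwise $\Lambda(s,w,y)\le2c_3t\le s/400^2$. Proposition \ref{P:key}, with $D=\R^d$, $\eps=1$, $G=\Gamma$ and $\wh G=\Omega_1$, then gives $\Q^s_{w,y}(X^{[0,1]}\in\Gamma)\ge1/4$. This proves \eqref{e:stay}.

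Use \eqref{e:stop} at time $\sigma$, then \eqref{e:stay} with $s=t-\sigma$ and $w=X_\sigma$, and then the strong Markov property and \eqref{e:stop} at time $\sigma+1$. We obtain
\begin{align*}
p(t,x,y)\,\Q(\sigma\le t/2)&=\E_x\left[p(t-\sigma,X_\sigma,y);\ \sigma\le t/2\right]\\
&\le4\,p(t,x,y)\,\Q\big(\sigma\le t/2,\ X^{[\sigma,\sigma+1]}\in\Gamma\big)+e^{-c_3t}\\
&\le4\sum_{T\le k\le t/2+1}p(t,x,y)\,\Q(|X_k|\le R')+e^{-c_3t}.
\end{align*}
By Lemma \ref{L:conc}(ii), this gives the required bound for $V([T,t/2])$. The event $V([t/2,t-T])$ is handled by time reversal. \qed

\section{Large time estimates in dimension three and higher}\label{S:5}

We begin with a lemma which is valid in every dimension. It shows that large jumps prevent the process from being trapped near $D^c$.

\begin{lemma}\label{L:esc}
Suppose that $D^c\subset B(0,R)$ and $R_1>R$. Let $\lambda:=\nu(\{|z|\ge2R_1\})$ and $\sigma:=\inf\{s\ge0:|X_s|\ge R_1\}$. Then
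$$
\P_x(\sigma<\tau_D)\ge\frac{\lambda}{1+\lambda}\,u_D(1,x)\qquad\text{for all }x\in D .
$$
\end{lemma}

\pf We may assume that $|x|<R_1$ and $\lambda>0$. A jump of size at least $2R_1$ during $(0,\sigma\wedge\tau_D]$ must occur at time $\sigma$, and it forces $\sigma<\tau_D$. By the compensation formula, $\lambda\,\E_x[\sigma\wedge\tau_D]\le\P_x(\sigma<\tau_D)$. On the other hand, $u_D(1,x)\le\E_x[\sigma\wedge\tau_D]+\P_x(\sigma<\tau_D)$. The lemma follows. \qed

\noindent{\bf Proof of Theorem \ref{T:ext}.}
(i) Write $p=p(t,x,y)$, $u=u_D(1,x)$ and $\wh u=\wh u_D(1,y)$. We take $\eta$ below a small constant that depends only on $d,R,L,\rho$. Since $\eta\ge1/t$, the time $t$ is then large, and
$$
\Lambda\le1+\log L+t\eta\le(2+\log L)\,t\eta .
$$
Put $T:=\eta^{-1/2}$. For $\eta$ small we have $2\le T<t/2$ and $T\le t/(64\Lambda)$.

Recall the events $E_s$ from \eqref{e:Es}. Proposition \ref{P:key} and the monotonicity of $u_D$ give
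\begin{equation}\label{e:a1}
\big|\Q(E_T)-\P_x(\tau_D>T)\,\wh\P_y(\tau_D>T)\big|\le c_1\,\eta^{1/4}\,u\,\wh u .
\end{equation}
By the Markov property at time $1$ and Proposition \ref{P:hit}(i),
\begin{equation}\label{e:a2}
0\le\P_x(\tau_D>T)-h_D(x)\le\P_x(\tau_D>1)\,\sup_w\P_w\big(V([T-1,\infty))\big)\le c_2\,\eta^{1/4}\,u .
\end{equation}
The same holds for the dual process.

It remains to compare $\Q(E_T)$ with $p_D(t,x,y)/p$. If $E_T$ occurs and $X^{[0,t]}\notin F_t$, then the closure of $X([T,t-T])$ meets $D^c$, which lies in the open ball $B(0,R)$. Hence, by \eqref{e:ratio},
\begin{equation}\label{e:a3}
0\le\Q(E_T)-\frac{p_D(t,x,y)}{p}\le\Q\big(E_1\cap V([T,t-T])\big).
\end{equation}
Let $\omega,\omega'$ be independent copies of $X^{[0,1]}$ under $\P$, and put $v:=x+\omega(1)$ and $w:=y-\omega'(1)$. Given its two end pieces, the middle of a bridge is again a bridge. So by \eqref{e:pieces} and Proposition \ref{P:hit}(ii),
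\begin{align*}
&p\ \Q\big(E_1\cap V([T,t-T])\big)\\
&\quad=\E\Big[\1_{F_1}(\omega)\,\1_{\wh F_1}(\omega')\,p(t-2,v,w)\,\Q^{t-2}_{v,w}\big(V([T-1,t-1-T])\big)\Big]\\
&\quad\le c_3\,T^{-1/2}\,p\ \Q(E_1)+c_3\,e^{-c_4t}\,\P(F_1)\,\P(\wh F_1).
\end{align*}
Here $\Q(E_1)\le14\,u\wh u$ by \eqref{e:ends}, and $\P(F_1)\P(\wh F_1)\le u\wh u$. Moreover, if $\eta\le c_4/2$, then
$$
e^{-c_4t}/p\le e^{-c_4t/2}\le c_5\,t^{-1/4}\le c_5\,\eta^{1/4}.
$$
So the right-hand side of \eqref{e:a3} is at most $c_6\,\eta^{1/4}u\wh u$. Combining this with \eqref{e:a1} and \eqref{e:a2} proves (i).

(ii) By Proposition \ref{P:hit}(i), choose $T_1$ with $\P_w(V([T_1,\infty)))\le1/4$ for all $w$. Then choose $R_1>R$ with $\P_0(\sup_{s\le T_1}|X_s|\ge R_1-R)\le1/4$. We get $h_D(w)\ge1/2$ for $|w|\ge R_1$. Since $\lambda:=\nu(\{|z|\ge2R_1\})>0$, Lemma \ref{L:esc} and the strong Markov property give
$$
\frac{\lambda}{2(1+\lambda)}\,u_D(1,x)\le h_D(x)\le u_D(1,x),\qquad x\in D .
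$$
The same holds for the dual. So \eqref{e:rel} follows from (i).

Finally, if $p(t,x,y)\ge e^{-ct}$ then $\eta\le c+2/t$. For $c$ small and $t$ large, the right-hand side of \eqref{e:rel} is therefore at most $1/2$. This gives \eqref{e:two}. \qed

\section{Large time estimates in the plane}\label{S:6}

In this section we assume that $d=2$, that $\nu$ has unbounded support and that $D^c\subset B(0,R)$. For $r>0$ and $K>1$, let $q(r,K)$ be the larger of $\sup_w\P_w(V([r,Kr]))$ and its dual counterpart.

\begin{lemma}\label{L:q}
For every $K>1$, $\lim_{r\to\infty}q(r,K)=0$. Moreover, there exists $R_1>R$ such that
\begin{equation}\label{e:div}
\lim_{s\to\infty}\ \inf_{|w|\ge R_1}\E_w[\tau_D\wedge s]=\infty .
\end{equation}
\end{lemma}

\pf It suffices to consider $X$, since the dual satisfies the same assumptions.

Suppose first that $X$ is transient. By the renewal theorem \cite{PS}, in dimension two the expected time spent in a fixed ball tends to zero as the starting point tends to infinity. After entering $B(0,R)$, the process stays in the closed ball of radius $R'$ for a unit of time with probability at least $1/2$. Hence $\P_w(V([0,\infty)))\to0$ as $|w|\to\infty$, which gives \eqref{e:div}. For any $R_2$,
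$$
\P_w\big(V([r,\infty))\big)\le\P_w(|X_r|\le R_2)+\sup_{|v|>R_2}\P_v\big(V([0,\infty))\big).
$$
By Lemma \ref{L:conc}(i) with $R_2$ in place of $R$, the first term tends to zero uniformly in $w$. This proves the first claim.

Now suppose that $X$ is recurrent, so that $g(r):=\int_0^r\P_0(|X_s|\le\rho)\,ds\to\infty$. By the strong Markov property at the first entrance to $B(0,R)$ after time $r\ge1$, and by Lemma \ref{L:conc}(i),
$$
g(r)\,\P_w\big(V([r,Kr])\big)\le\int_r^{(K+1)r}\P_w(|X_s|\le R')\,ds\le c\log(K+1).
$$
This proves the first claim. For $|w|\ge2R$ and $e=w/|w|$,
$$
\E_w[\tau_D\wedge s]\ge g_s(e):=\int_0^s\P_0\Big(\inf_{v\le r}e\cdot X_v>-R\Big)\,dr .
$$
The real L\'evy process $e\cdot X$ is recurrent, hence oscillates, and so its first passage times have infinite mean \cite[Chapter VI]{B}. Thus $g_s(e)\uparrow\infty$ for each $e$. Each $g_s$ is lower semicontinuous by Fatou's lemma, so the divergence is uniform on the unit circle. This gives \eqref{e:div} with $R_1=2R$. \qed

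\begin{lemma}\label{L:slow}
There exists $s_0$ such that $u_D(s,x)\le4\,\P_x(\tau_D>s)$ for all $s\ge s_0$ and $x\in D$. Moreover, for every $K>1$, $\P_x(\tau_D>Ks)/\P_x(\tau_D>s)\to1$ as $s\to\infty$, uniformly in $x\in D$.
\end{lemma}

\pf Put $f(s):=\P_x(\tau_D>s)$ and $\varphi(s):=\int_0^sf=s\,u_D(s,x)$. By the Markov property at time $r/2$,
\begin{equation}\label{e:f}
f(r)-f(Kr)\le q(r/2,2K)\,f(r/2).
\end{equation}
Choose $r_0\ge1$ with $q(r/2,4)\le1/8$ for $r\ge r_0$. Integrating \eqref{e:f} with $K=2$ over $[r_0,s]$ gives
$$
\varphi(s)-\varphi(r_0)-\tfrac12\varphi(2s)\le\tfrac14\varphi(s).
$$
Since $\varphi(2s)\le\varphi(s)+sf(s)$, it follows that $\varphi(s)\le4\varphi(r_0)+2sf(s)$.

We have $\varphi(r_0)\le r_0\varphi(1)$. By Lemma \ref{L:esc} and the strong Markov property,
$$
\varphi(s)\ge c\,\varphi(1)\inf_{|w|\ge R_1}\E_w[\tau_D\wedge s].
$$
So by \eqref{e:div} there is an $s_0\ge r_0$, independent of $x$, with $\varphi(s)\ge8\varphi(r_0)$ for $s\ge s_0$. For such $s$ we get $\varphi(s)\le4sf(s)$, which is the first claim. It implies $f(r/2)\le2\varphi(r)/r\le8f(r)$ for $r\ge s_0$. The second claim now follows from \eqref{e:f} and Lemma \ref{L:q}. \qed

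\noindent{\bf Proof of Theorem \ref{T:plane}.}
Write $f(s)=\P_x(\tau_D>s)$ and $\wh f(s)=\wh\P_y(\tau_D>s)$. In the region considered, $\Lambda\le\Lambda_0:=1+\log(1/\kappa)$. Fix $0<\delta\le1/(64\Lambda_0)$ and put $T:=\delta t$. By Proposition \ref{P:key} and Lemma \ref{L:slow}, for $T\ge s_0$,
$$
\big|\Q(E_T)-f(T)\wh f(T)\big|\le1600\sqrt{\delta\Lambda_0}\ f(T)\wh f(T).
$$
As in \eqref{e:a3},
$$
0\le\Q(E_T)-\frac{p_D(t,x,y)}{p(t,x,y)}\le\Q\big(E_{T/2}\cap V([T,t-T])\big).
$$
Apply \eqref{e:pieces} to the intervals $[0,t/2]$ and $[t-T/2,t]$, whose total length is less than $2t/3$. Using the Markov property at time $T/2$, we get
\begin{align*}
\Q\big(E_{T/2}\cap V([T,t/2])\big)&\le\kappa^{-1}\,\P_x\big(\tau_D>T/2,\ V([T,t/2])\big)\,\wh f(T/2)\\
&\le\kappa^{-1}\,q(T/2,1/\delta)\,f(T/2)\,\wh f(T/2).
\end{align*}
By time reversal, the same bound holds with $V([t/2,t-T])$.

As $t\to\infty$, we have $q(T/2,1/\delta)\to0$ by Lemma \ref{L:q}. By Lemma \ref{L:slow}, $f(T/2)/f(t)\to1$ and $\wh f(T/2)/\wh f(t)\to1$ uniformly. Hence
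$$
\limsup_{t\to\infty}\ \sup_{x,y}\left|\frac{p_D(t,x,y)}{f(t)\wh f(t)\,p(t,x,y)}-1\right|\le1600\sqrt{\delta\Lambda_0},
$$
where the supremum is over the region in the theorem. Let $\delta\downarrow0$. \qed

\section{Examples}\label{S:7}

\begin{example}\label{E:rel}{\rm
Let $d\ge3$, and consider the relativistic $\alpha$-stable processes $X^m$ with $0<m\le M$. Their exponents satisfy $\psi(\xi)\ge|\xi|^\alpha-M$, and their symmetric L\'evy densities satisfy $J^M\le J^m\le J^0$. So $L$, $\rho$, and the numbers $R_1$ and $\lambda$ in the proof of Theorem \ref{T:ext}(ii), can be bounded independently of $m$. By \cite[Theorem 2.1]{CKS4}, the condition $p^m(t,x,y)\ge e^{-c_4t}$ holds when $t$ is large and $|x-y|\le ct$, with $c$ independent of $m$. Thus \eqref{e:rel} and \eqref{e:two} hold in this region, uniformly in $m$, for every exterior open set. If $D$ is $C^{1,1}$, the survival probability estimate in \cite[Section 1]{CKS4} gives $u_D(1,x)\asymp(1\wedge\delta_D(x))^{\alpha/2}$, and so
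$$
p^m_D(t,x,y)\asymp(1\wedge\delta_D(x))^{\alpha/2}\,(1\wedge\delta_D(y))^{\alpha/2}\,p^m(t,x,y).
$$
Theorem \ref{T:ext} applies equally to $\psi(\xi)=\sum_i\big((\xi_i^2+m^{2/\alpha})^{\alpha/2}-m\big)$, whose L\'evy measure is singular.
}\end{example}

\begin{example}\label{E:bm}{\rm
Let $X$ be standard Brownian motion, $d\ge2$ and $t=1$. Then
$$
\frac{p_{\bH}(1,x,y)}{p(1,x,y)}=1-e^{-2x_dy_d},\qquad\Lambda\asymp1+|x-y|^2,\qquad u_{\bH}(1/\Lambda,x)\asymp1\wedge\big(x_d\sqrt\Lambda\big).
$$
Take $|x-y|$ large and $x_d\le\Lambda^{-1/2}$. If $y_d=x_d$, the ratio in Theorem \ref{T:half} is comparable to $1/\Lambda$. If $y-x$ is vertical, then $y_d\asymp\sqrt\Lambda$ and the ratio is comparable to $1$. So both bounds are attained.
}\end{example}

\begin{example}\label{E:low}{\rm
Let $d\le2$, $D=\{|z|>1\}$ and $x\in D$. We construct a transient isotropic process for which $h_D(x)>0$, but
\begin{equation}\label{e:fail}
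\eta(t_k,x,x)\to0\qquad\text{and}\qquad\frac{p_D(t_k,x,x)}{p(t_k,x,x)}\to0
\end{equation}
along a sequence $t_k\to\infty$.

Let $B$ be standard Brownian motion. Let $Y^1,Y^2,\dots$ be compound Poisson processes, independent of each other and of $B$, where $Y^k$ jumps at rate $2^{-k}$ uniformly in a centered ball of volume $v_k$. The increasing sequence $v_k\ge4^k$ will be chosen inductively. Put
$$
X:=B+\sum_{j\ge1}Y^j,\qquad X^{(k)}:=B+\sum_{j\le k}Y^j .
$$
Splitting according to the largest index that has jumped by time $t$ gives
$$
p_t(0)\le e^{-t}(2\pi t)^{-d/2}+\sum_{k\ge1}e^{-2^{-k}t}/v_k .
$$
This is integrable on $(1,\infty)$, so $X$ is transient. Hence $h_D>0$ on a set of positive measure. Since $\nu$ has a strictly positive density, $h_D(x)>0$.

The process $X^{(k)}$ is recurrent and $\|p^{(k)}_t\|_\infty=p^{(k)}_t(0)\asymp t^{-d/2}$. So Theorem \ref{T:ub} gives $p_D^{(k)}(t,x,x)/p^{(k)}_t(0)\to0$ as $t\to\infty$. Given $v_1,\dots,v_k$, choose $t_k\ge k$ with
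$$
p_D^{(k)}(t_k,x,x)\le p^{(k)}_{t_k}(0)/k\qquad\text{and}\qquad p^{(k)}_{t_k}(0)\ge e^{-t_k/k}.
$$
Then choose $v_{k+1}\ge k/w_k$, where $w_k:=e^{-2^{-k}t_k}p^{(k)}_{t_k}(0)$. For all $t>0$,
$$
e^{-2^{-k}t}p^{(k)}_t\le p_t\le e^{-2^{-k}t}p^{(k)}_t+1/v_{k+1}.
$$
By the first inequality, $p\,\Q\ge e^{-2^{-k}t}p^{(k)}\Q^{(k)}$ as measures, where $\Q^{(k)}$ is the bridge of $X^{(k)}$. Apply this to the complement of the event in \eqref{e:ratio}, and then use the second inequality. We get $p_D\le e^{-2^{-k}t}p_D^{(k)}+1/v_{k+1}$. Therefore
$$
p_D(t_k,x,x)\le2w_k/k\qquad\text{and}\qquad p(t_k,x,x)\ge w_k\ge e^{-(2^{-k}+1/k)t_k},
$$
which gives \eqref{e:fail}. So the assumption $d\ge3$ in Theorem \ref{T:ext} cannot be replaced by transience, and the region in Theorem \ref{T:plane} cannot be enlarged to that of Theorem \ref{T:ext}.
}\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AC} L. Alili and L. Chaumont, A new fluctuation identity for L\'evy processes and some applications. {\it Bernoulli} {\bf 7} (2001), 557--569.

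\bibitem{B} J. Bertoin, {\it L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BGR1} K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. {\it Ann. Probab.} {\bf 38} (2010), 1901--1923.

\bibitem{BGR2} K. Bogdan, T. Grzywny and M. Ryznar, Dirichlet heat kernel for unimodal L\'evy processes. {\it Stochastic Process. Appl.} {\bf 124} (2014), 3612--3650.

\bibitem{BGR3} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes. {\it Probab. Theory Related Fields} {\bf 162} (2015), 155--198.

\bibitem{CK} Z.-Q. Chen and P. Kim, Global Dirichlet heat kernel estimates for symmetric L\'evy processes in half-space. {\it Acta Appl. Math.} {\bf 146} (2016), 113--143.

\bibitem{CKS1} Z.-Q. Chen, P. Kim and R. Song, Heat kernel estimates for the Dirichlet fractional Laplacian. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 1307--1329.

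\bibitem{CKS2} Z.-Q. Chen, P. Kim and R. Song, Sharp heat kernel estimates for relativistic stable processes in open sets. {\it Ann. Probab.} {\bf 40} (2012), 213--244.

\bibitem{CKS3} Z.-Q. Chen, P. Kim and R. Song, Global heat kernel estimates for relativistic stable processes in half-space-like open sets. {\it Potential Anal.} {\bf 36} (2012), 235--261.

\bibitem{CKS4} Z.-Q. Chen, P. Kim and R. Song, Global heat kernel estimate for relativistic stable processes in exterior open sets. {\it J. Funct. Anal.} {\bf 263} (2012), 448--475.

\bibitem{CKS5} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes. {\it Proc. London Math. Soc.} {\bf 109} (2014), 90--120.

\bibitem{CT} Z.-Q. Chen and J. Tokle, Global heat kernel estimates for fractional Laplacians in unbounded open sets. {\it Probab. Theory Related Fields} {\bf 149} (2011), 373--395.

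\bibitem{CKK} S. Cho, J. Kang and P. Kim, Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps. arXiv:1901.08745.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. {\it J. Math. Pures Appl.} {\bf 143} (2020), 208--256.

\bibitem{CE} K. L. Chung and P. Erd\H{o}s, Probability limit theorems assuming only the first moment I. {\it Mem. Amer. Math. Soc.} {\bf 6} (1951).

\bibitem{CMS} P. Collet, S. Mart\'inez and J. San Mart\'in, Asymptotic behaviour of a Brownian motion on exterior domains. {\it Probab. Theory Related Fields} {\bf 116} (2000), 303--316.

\bibitem{Cs} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem. {\it Ann. Probab.} {\bf 12} (1984), 768--793.

\bibitem{E} C. G. Esseen, On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf 9} (1968), 290--308.

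\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor, Markovian bridges: construction, Palm interpretation, and splicing. In {\it Seminar on Stochastic Processes, 1992}, 101--134. Birkh\"auser, 1993.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, Dirichlet heat kernel in the exterior of a compact set. {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 93--133.

\bibitem{Kh} R. Z. Khas'minskii, On positive solutions of the equation ${\mathfrak A}u+Vu=0$. {\it Theory Probab. Appl.} {\bf 4} (1959), 309--318.

\bibitem{K} K.-Y. Kim, Global heat kernel estimates for symmetric Markov processes dominated by stable-like processes in exterior $C^{1,\eta}$ open sets. arXiv:1501.03598.

\bibitem{KM} P. Kim and A. Mimica, Estimates of Dirichlet heat kernels for subordinate Brownian motions. {\it Electron. J. Probab.} {\bf 23} (2018), no. 64.

\bibitem{KMR} M. Kwa\'snicki, J. Ma{\l}ecki and M. Ryznar, Suprema of L\'evy processes. {\it Ann. Probab.} {\bf 41} (2013), 2047--2065.

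\bibitem{KMPW} M. Kwa\'snicki, P. Mariano, H. Panzo and J. Wang, Large time behavior of L\'evy processes and their nonlocal Schr\"odinger semigroups. arXiv:2610.05698.

\bibitem{PS} S. C. Port and C. J. Stone, Infinitely divisible processes and their potential theory I, II. {\it Ann. Inst. Fourier} {\bf 21} (1971), no. 2, 157--275; no. 4, 179--265.

\bibitem{Sp} F. Spitzer, A combinatorial lemma and its application to probability theory. {\it Trans. Amer. Math. Soc.} {\bf 82} (1956), 323--339.

\bibitem{St} C. Stone, Ratio limit theorems for random walks on groups. {\it Trans. Amer. Math. Soc.} {\bf 125} (1966), 86--100.

\bibitem{V} N. Th. Varopoulos, Gaussian estimates in Lipschitz domains. {\it Canad. J. Math.} {\bf 55} (2003), 401--431.

\end{thebibliography}

\end{document}
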